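\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[The $S$-arithmetic divergence theorem]{A short proof of the
$S$-arithmetic inhomogeneous divergence theorem on manifolds}
\author{Claude}
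\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the divergence theorems of Datta and
Ghosh for inhomogeneous $S$-arithmetic approximation on analytic nondegenerate
manifolds. A single argument covers Haar and Hausdorff measures, with or without
the infinite place. The theory of ubiquitous systems is replaced by Baire's
theorem and a count of the gaps of a compact set, and the one nondivergence
statement required is proved directly. When $S$ contains the infinite place, the
proof needs a weaker divergence hypothesis than the original theorem.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the divergence half of Khintchine's theorem on manifolds, at
several places of $\Q$ at once. Let $S$ be a set of $l\geq1$ places and let
$S_f=S\setminus\{\infty\}$. We work in the space
\[
X=\prod_{\nu\in S}\Q_\nu^{m_\nu},\qquad m=\sum_{\nu\in S}m_\nu,
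\]
with the supremum norm, a Haar measure $\mu$, and the Hausdorff measures $\cH^s$.
Let $\bU=\prod\bU_\nu\subset X$, and for each $\nu\in S$ consider maps
\[
\f_\nu=(f_\nu^{(1)},\dots,f_\nu^{(n)}):\bU_\nu\to\Q_\nu^n,
\qquad \Theta_\nu:\bU_\nu\to\Q_\nu .
\]
Put $\bF_\nu=(1,\f_\nu)$ and, for $\ba=(a_0,\dots,a_n)$,
\[
G_{\ba,\nu}=\ba\cdot\bF_\nu+\Theta_\nu .
\]
For $\ba\in\Z^{n+1}$ write $\|\ba\|=\max_{0\le i\le n}|a_i|$. The height
$h(\ba)$ is $\|\ba\|$ if $\infty\notin S$, and $\max_{1\le i\le n}|a_i|$ if
$\infty\in S$. Given a non-increasing function $\psi:\N\to(0,\infty)$, let $\cW$
be the set of $\bx=(x_\nu)\in\bU$ for which the system
\begin{equation}\label{eq:system}
\begin{aligned}
|G_{\ba,p}(x_p)|_p^l&\le\psi(h(\ba))&&\text{for all }p\in S_f,\\
|G_{\ba,\infty}(x_\infty)|_\infty^l&\le\psi(h(\ba))\,h(\ba)^l
 &&\text{if }\infty\in S
\end{aligned}
\end{equation}
has infinitely many solutions $\ba\in\Z\times(\Z^n\setminus\{0\})$.

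The main results of Datta and Ghosh \cite{DG} are two theorems, one for
$\infty\notin S$ and one for $\infty\in S$, which state that
$\cH^s(\cW)=\cH^s(\bU)$ when a certain series diverges. We prove both. The
argument is simpler in the following respects.
\begin{enumerate}
\item It uses no ubiquity theorem and no mass transference principle. Their place
is taken by Lemma \ref{lem:gaps}, whose proof involves no overlap estimates and
no construction of a measure on a Cantor set. The lemma has no intersection
conditions, so we need no information on the shape of the resonant sets.
\item It does not use the measure estimates of \cite{MoS1,MoS2}, and there is no
division into large and small derivatives. A qualitative statement about one
family of Euclidean lattices suffices, and we prove it in full.
\item The cases $\infty\notin S$ and $\infty\in S$ are treated together, with the
same parameters.
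\end{enumerate}

\subsection{Earlier work}

Kleinbock and Margulis \cite{KM} brought nondivergence in the space of lattices
into Diophantine approximation on manifolds. For real nondegenerate manifolds,
the divergence case of the Khintchine--Groshev theorem is due to Beresnevich,
Bernik, Kleinbock and Margulis \cite{BBKM}, following Beresnevich's work
\cite{Ber} on the curve $(x,\dots,x^n)$. Badziahin, Beresnevich and Velani
\cite{BaBeVe} obtained the inhomogeneous version for Hausdorff measures.

Kleinbock and Tomanov \cite{KT} extended nondivergence to the $S$-arithmetic
setting. Mohammadi and Salehi Golsefidy then proved the homogeneous convergence
theorem, and the homogeneous divergence theorem for one prime \cite{MoS1,MoS2}.
Datta and Ghosh \cite{DG} treated general $S$ and $\Theta$. They use four measure
estimates from \cite{MoS1,MoS2} to construct two ubiquitous systems, and then
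appeal to the theory developed by Beresnevich, Dickinson and Velani \cite{BDV}.
Measure estimates followed by a ubiquity theorem remain the usual route to such
results; see \cite{BDY} for a recent example.

Hausdorff measure statements can also be deduced from Lebesgue measure statements
by the mass transference principle of Beresnevich and Velani \cite{BV}. Simpler
proofs and extensions of that principle were given by Hussain and Simmons
\cite{HS}, Eriksson-Bique \cite{EB} and He \cite{He}. On that route the Lebesgue
measure statement needs its own proof. Lemma \ref{lem:gaps} gives both statements
at once.

\subsection{Main result}

We make the following assumptions for every $\nu\in S$. They are implied by the
hypotheses of the divergence theorems of \cite{DG}.
\begin{enumerate}
\item[(A1)] The set $\bU_\nu\subset\Q_\nu^{m_\nu}$ is open and nonempty, and
$\f_\nu$ and $\Theta_\nu$ are analytic.
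\item[(A2)] On each nonempty open subset of $\bU_\nu$, the coordinates of
$\bF_\nu$ are linearly independent over $\Q_\nu$.
\item[(A3)] If $\nu=p$ is finite, then $\f_p$ and $\Theta_p$ take values in
$\Z_p^n$ and $\Z_p$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Assume \textup{(A1)--(A3)} and let $s>m-l$. Then
\begin{equation}\label{eq:main}
\cH^s(\cW)=\cH^s(\bU)\qquad\text{if}\qquad
\sum_{q=1}^\infty q^n\,\psi(q)^{\frac{s+l-m}{l}}=\infty .
\end{equation}
\end{theorem}

\subsection{Remarks}
\begin{enumerate}
\item There are $\asymp q^{k-1}$ points of norm $q$ in $\Z^k$. For
$\infty\notin S$, the series in \cite{DG} runs over $\Z^{n+1}$, so Theorem
\ref{thm:main} is the first divergence theorem of \cite[\S1.2]{DG}. For
$\infty\in S$, our $\cW$ is the set $\widetilde{\cW^{\f}_{(\Psi,\Theta)}}$ of the
second theorem there. That theorem assumes divergence of a series over $\Z^n$,
which amounts to \eqref{eq:main} with $q^{n-1}$ in place of $q^n$. Our hypothesis
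is weaker: for $s=m$ it allows $\psi(q)=q^{-n-1}$. The complementary convergence
theorem of \cite{DG} is not considered here.

\item Apart from basic measure theory and elementary properties of power series,
we use only Baire's theorem, Minkowski's second theorem, the Chinese remainder
theorem and the contraction principle.

\item The arithmetic part of the proof is a pared-down form of known arguments.
Lemma \ref{lem:good} is a qualitative substitute for the $(C,\alpha)$-good
property of \cite{KM,KT}. Theorem \ref{thm:nondiv} is proved by the flag argument
of those papers, run on nested partitions so that no covering theorem is needed.
The use of successive minima to produce a function with a nearby zero, in Theorem
\ref{thm:zeros}, follows \cite{Ber,BBKM,BaBeVe,DG}. We also take from \cite{DG}
the idea of controlling $p$-adic derivatives by a divisibility condition.

\item Lemma \ref{lem:gaps} is a statement of the type found in \cite{BDV},
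adapted to our situation. We have not seen its proof elsewhere, but it has
relatives. Bounding a limsup set from below by arguing with covers is in the
spirit of \cite{EB}. Counting combined with Cauchy condensation is used for
Lebesgue measure and sequences of points in \cite{BC}; see also the account of
eutaxic sequences in \cite{Du}. Sums of powers of gap lengths go back to
Besicovitch and Taylor \cite{BT}.
\end{enumerate}

\section{The divergence theorem: setup}

For $j\ge0$, partition each $\Q_p^{m_p}$ into closed balls of radius $2^{-j}$
and, if $\infty\in S$, partition $\R^{m_\infty}$ into half-open dyadic cubes of
side $2^{-j}$. A product of such sets is a \emph{cell} of level $j$. Two cells
are nested or disjoint, and the boundary of a cell is null. The diameter
$\delta(C)$ of a cell of level $j$ satisfies
\[
2^{-j}\ll\delta(C)\le2^{-j},\qquad \mu(C)\asymp\delta(C)^m .
\]
The smallest cell strictly containing $C$, if there is one, is its \emph{parent}
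$\widehat C$. We have $\mu(\widehat C)\le\kappa\mu(C)$ for a constant $\kappa$
depending only on $X$.

The measure $\cH^m$ is a multiple of $\mu$, and $\cH^s$ vanishes for $s>m$. So we
assume from now on that $s\le m$, and put
\[
\sigma=s+l-m\in(0,l].
\]
By (A2), $f_\nu^{(1)}$ is not constant on any nonempty open set. It is analytic,
so its gradient is nonzero almost everywhere. Thus almost every point of $\bU$
lies in a cell $B$ with the following properties. The closure $\overline B$ lies
in $\bU$, all our maps are given by convergent power series on a neighbourhood of
$\overline B$, and, after renumbering the variables at each place,
\begin{equation}\label{eq:c0}
|\partial_1f_\nu^{(1)}(x_\nu)|_\nu\ge c_0>0\qquad(\bx\in B,\ \nu\in S).
\end{equation}
Fix such a cell $B$. As there are countably many cells, it is enough to show that
$\cW$ contains almost all of $B$ if $s=m$, and that $\cH^s(\cW)=\infty$ if $s<m$.
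Implied constants may always depend on $X,n,s,\f,\Theta$ and $B$.

\subsection{Limsup sets and gaps}

Let $L(r)$ be the set of $(v_\nu)\in X$ with $v_\nu=(\xi_\nu,0,\dots,0)$ and
$|\xi_\nu|_\nu\le r$ for all $\nu\in S$.

\begin{lemma}\label{lem:gaps}
For $t\in\N$, let $R_t\subset X$ be compact and let $r_t>0$. Suppose that
\begin{enumerate}
\item[(i)] for every $\eta>0$ there is $A>0$ such that, for all large $t$,
\[
\mu\big(B\setminus(R_t+L(A2^{-t}))\big)\le\eta;
\]
\item[(ii)] $\sum_t2^{lt}r_t^\sigma=\infty$.
\end{enumerate}
Let $\Lambda$ be the set of $\bx\in\overline B$ such that $\dist(\bx,R_t)<r_t$
for infinitely many $t$. Then $\mu(\Lambda)=\mu(B)$ if $s=m$, and
$\cH^s(\Lambda)=\infty$ if $s<m$.
\end{lemma}

The idea is clearest for $X=\R$. If the conclusion fails, then $\Lambda$ misses a
compact set of positive measure whose gap lengths have summable $s$-th powers.
Baire's theorem and (i) give $\gg2^t$ gaps of length $\gg r_t$ for every large
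$t$. This is incompatible with (ii).

\begin{proof}
Replacing $r_t$ by $\min(r_t,2^{-t})$ preserves (ii), because every term that
changes becomes $2^{(l-\sigma)t}\ge1$. So assume $r_t\le2^{-t}$, and suppose that
the conclusion is false.

Then $\Lambda$ lies in the interior of a countable union of cells $C_i$ with
\begin{equation}\label{eq:cover}
\sum_i\mu(C_i)<\mu(B),\qquad\sum_i\mu(C_i)^{s/m}<\infty .
\end{equation}
Indeed, if $s=m$, take the maximal cells in an open set which contains $\Lambda$
and has measure less than $\mu(B)$. If $s<m$, cover $\Lambda$ by open balls of
radii $d_i\le d$ with $\sum d_i^s\ll\cH^s(\Lambda)+1$, and cover each ball by
$O(1)$ cells of comparable diameter. Their total measure is
$\ll d^{m-s}(\cH^s(\Lambda)+1)$, so \eqref{eq:cover} holds when $d$ is small.

Let $K$ be the support of the restriction of $\mu$ to $B\setminus\bigcup C_i$.
It is a nonempty compact subset of $\overline B\setminus\Lambda$. Since cell
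boundaries are null, $K$ agrees with $B\setminus\bigcup C_i$ up to a null set.
An open set which meets $K$ meets it in positive measure. Call a cell
$M\subset B$ a \emph{gap} if it is maximal subject to $\mu(M\cap K)=0$. Distinct
gaps are disjoint. All sums over $M$ below run over gaps.

\medskip
\noindent\textbf{Claim 1.} $\sum_M\delta(M)^s<\infty$.
\smallskip

Almost all of a gap $M$ is covered by the $C_i$ that meet it. Such a $C_i$ lies
in $B$ by \eqref{eq:cover} and satisfies $\mu(C_i\cap K)=0$, so it lies in $M$ by
maximality. As $s/m\le1$, we get
\[
\mu(M)^{s/m}\le\sum_{C_i\subset M}\mu(C_i)^{s/m}.
\]
Summing over $M$ and using \eqref{eq:cover} proves the claim.

\medskip
\noindent\textbf{Claim 2.} There are $c>0$ and $t_0$ such that
\[
\sum_{\delta(M)\ge cr_t}\delta(M)^{m-l}\gg2^{lt}\qquad(t\ge t_0),
\]
with an implied constant independent of $t$.
\smallskip

Since $K$ misses $\Lambda$, it is the union of the closed sets
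\[
K_T=\{\bx\in K:\dist(\bx,R_t)\ge r_t\text{ for all }t\ge T\},\qquad T\in\N .
\]
By Baire's theorem, there are $T$ and an open set $O$ with
$\emptyset\ne K\cap O\subset K_T$. Then $\mu(K\cap O)>0$. Intersecting $O$ with
the interior of $B$, we may assume $O\subset B$. Fix a compact set
$K'\subset K\cap O$ of positive measure, and take $A$ from (i) with
$\eta=\mu(K')/2$.

Suppose that $\bx\in K'$ and $\bx\in\bx'+L(A2^{-t})$ with $\bx'\in R_t$. Once
$t\ge T$ is large in terms of $K'$, $O$ and $A$, the open ball of radius $r_t$
about $\bx'$ lies in $O$. It misses $K_T$, and hence it misses $K$. This ball
contains a cell through $\bx'$ of diameter at least $cr_t$, where $c>0$ depends
only on $S$. So $\bx'$ lies in a gap $M$ with $\delta(M)\ge cr_t$, and $\bx$ lies
in $M_t:=M+L(A2^{-t})$. By (i), and because $K'$ meets each gap in a null set,
\begin{equation}\label{eq:half}
\tfrac12\mu(K')\le\sum_{\delta(M)\ge cr_t}\mu(M_t\setminus M)
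\end{equation}
for all large $t$. Only $l$ of the $m$ coordinates are thickened in $M_t$, so
\[
\mu(M_t)\ll_A\delta(M)^{m-l}\big(\delta(M)+2^{-t}\big)^l .
\]
The terms of \eqref{eq:half} with $\delta(M)>2^{-t}$ are therefore
$\ll_A\mu(M)$. Moreover $\sum\mu(M)\le\mu(B)$, and $\mu(M_t\setminus M)\to0$ for
each fixed $M$. By dominated convergence, the sum of these terms tends to $0$ as
$t\to\infty$. Each remaining term is $\ll_A\delta(M)^{m-l}2^{-lt}$. This proves
the claim.

\medskip
Now let $r>0$. Apply Claim 2 to the largest $t\ge t_0$ with $r_t\ge r$, if there
is one. A finite sum of distinct powers of $2$ is at most twice its largest term,
so
\[
\sum_{t\ge t_0:\ r_t\ge r}2^{lt}\ \ll\sum_{\delta(M)\ge cr}\delta(M)^{m-l}.
\]
Integrating against $\sigma r^{\sigma-1}\,dr$ over $(0,\infty)$ gives
\[
\sum_{t\ge t_0}2^{lt}r_t^\sigma\ll\sum_M\delta(M)^{m-l+\sigma}
=\sum_M\delta(M)^s .
\]
The right side is finite by Claim 1. This contradicts (ii).
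\end{proof}

\subsection{Two auxiliary lemmas}

Let $Q>1$ and define $\rho$ by
\[
Q^{n+1}\rho^l=1 .
\]
To each $\bx\in B$ we attach a lattice $\Gamma_\bx$ in $\R^{n+1}$ and a Euclidean
norm $N_\bx$:
\begin{align*}
\Gamma_\bx&=\{\ba\in\Z^{n+1}:|\ba\cdot\bF_p(x_p)|_p\le\rho
 \text{ for all }p\in S_f\},\\
N_\bx(\ba)^2&=Q^{-2}\Big(\sum_{i=0}^na_i^2
 +\rho^{-2}\big(\ba\cdot\bF_\infty(x_\infty)\big)^2\Big).
\end{align*}
The term containing $\bF_\infty$ is omitted if $\infty\notin S$. For a rational
subspace $V\subset\R^{n+1}$, let $d_V(\bx)$ be the covolume of $\Gamma_\bx\cap V$
in $V$ with respect to $N_\bx$, where $d_{\{0\}}=1$. The function $d_V$ is
continuous, since $\Gamma_\bx$ is locally constant in $\bx$.

\begin{lemma}\label{lem:covol}
Let $\dim V=k\ge1$, and let $H(V)\ge1$ be the usual covolume of $V\cap\Z^{n+1}$.
Let $\cB_\infty$ be an orthonormal basis of $V$ for the usual inner product, and
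for $p\in S_f$ let $\cB_p$ be a $\Z$-basis of $V\cap\Z^{n+1}$. Then
\begin{equation}\label{eq:covol}
d_V(\bx)\asymp H(V)\,Q^{-k}\prod_{\nu\in S}
\max\Big\{1,\ \rho^{-1}\max_{\bb\in\cB_\nu}|\bb\cdot\bF_\nu(x_\nu)|_\nu\Big\},
\end{equation}
with constants depending only on $n$ and $S$. In particular,
$d_{\R^{n+1}}\asymp1$ on $B$, uniformly in $Q$.
\end{lemma}

\begin{proof}
The group $\Gamma_\bx\cap V$ is the kernel of the homomorphism
\[
V\cap\Z^{n+1}\to\prod_{p\in S_f}\Z_p/\{z:|z|_p\le\rho\},\qquad
\ba\mapsto(\ba\cdot\bF_p(x_p))_p .
\]
The factors have coprime orders, so the image is the product of its projections.
The projection at $p$ is generated by the largest of the numbers
$\bb\cdot\bF_p(x_p)$, $\bb\in\cB_p$. Its order is thus the factor at $p$ in
\eqref{eq:covol}, up to a factor of at most $p$.

If $\infty\notin S$, passing from the usual norm to $N_\bx$ multiplies volumes in
$V$ by $Q^{-k}$. If $\infty\in S$, the Gram matrix of $\cB_\infty$ for $N_\bx$ is
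$Q^{-2}(I+\rho^{-2}ww^{\top})$, where $w$ is the column with entries
$\bb\cdot\bF_\infty(x_\infty)$. So volumes are multiplied by
$Q^{-k}(1+\rho^{-2}w^{\top}w)^{1/2}$. This proves \eqref{eq:covol}.

For $V=\R^{n+1}$, use the standard basis. Each $\bF_\nu$ is bounded on $B$ and
has a coordinate equal to $1$, so $d_V\asymp Q^{-n-1}\rho^{-l}=1$.
\end{proof}

\begin{lemma}\label{lem:good}
For every $\eta>0$ and all sufficiently small $\eps>0$, the inequality
\begin{equation}\label{eq:good}
\mu\big\{\bx\in C:\varphi(\bx)<\eps\sup\nolimits_C\varphi\big\}\le\eta\,\mu(C)
\end{equation}
holds for all cells $C\subset B$ with $\delta(C)<\eps$ and all of the following
functions:
\begin{enumerate}
\item[(a)] $\varphi(\bx)=|\bb\cdot\bF_\nu(x_\nu)|_\nu$, where $\nu\in S$ and
$\bb\in\Q_\nu^{n+1}$;
\item[(b)] $\varphi=d_V$, where $Q>1$ and $V$ is a nonzero rational subspace.
\end{enumerate}
\end{lemma}

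\begin{proof}
If the assertion holds for one $\eps$, it holds for all smaller ones.

(a) Suppose that, at some place $\nu$, \eqref{eq:good} fails for every
$\eps=1/j$, with a cell $C_j$ and a vector $\bb_j$ of norm $1$. Write the factor
of $C_j$ at $\nu$ as $y_j+h_jJ$, where $J$ is $\Z_p^{m_p}$ or
$[0,1)^{m_\infty}$, and $h_j\to0$ in $\Q_\nu$. Passing to a subsequence, assume
$y_j\to y$ and $\bb_j\to\bb\neq0$. By (A1) and (A2), $\bb\cdot\bF_\nu$ has a
nonzero Taylor coefficient at $y$, of order $k$ say. Taylor's formula gives
\[
g_j(u):=\bb_j\cdot\bF_\nu(y_j+h_ju)=P_j(u)+O(|h_j|_\nu^{k+1})\qquad(u\in J),
\]
where $P_j$ is a polynomial of degree at most $k$ whose largest coefficient $c_j$
satisfies $|c_j|_\nu\gg|h_j|_\nu^k$ for large $j$. Along a further subsequence,
$g_j/c_j$ therefore converges uniformly on $J$ to a nonzero polynomial $P$. The
set where $|g_j|_\nu<j^{-1}\sup_J|g_j|_\nu$ is then contained in
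$\{u\in J:|P(u)|_\nu\le\theta_j\}$ for some $\theta_j\to0$. Its measure tends to
$0$, because the zero set of $P$ is null. This is a contradiction.

(b) At each $\nu$, apply (a), with $\eta/l$ in place of $\eta$ and with $\eps<1$,
to the vector $\bb\in\cB_\nu$ for which $\sup_C|\bb\cdot\bF_\nu|_\nu$ is largest.
Outside a set of measure at most $\eta\mu(C)$, each factor of the product in
\eqref{eq:covol} is at least $\eps$ times its supremum on $C$. At such points
$d_V\gg\eps^l\sup_Cd_V$. This gives (b) with a smaller $\eps$.
\end{proof}

\section{Proof of the divergence theorem}

We first show that, for most $\bx$, the lattice $\Gamma_\bx$ has no short
vectors.

\begin{theorem}\label{thm:nondiv}
For every $\eta>0$ there is $\eps>0$ with the following property. For every large
$Q$, all $\bx\in B$ outside a set of measure at most $\eta$ satisfy
\begin{equation}\label{eq:short}
N_\bx(\ba)\ge\eps\qquad\text{for all }\ba\in\Gamma_\bx\setminus\{0\}.
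\end{equation}
\end{theorem}

\begin{proof}
Take $\eps$ from Lemma \ref{lem:good} for $\eta'=\eta/(n\kappa\mu(B))$, so small
that $d_{\R^{n+1}}\ge\eps$ on $B$ for all $Q$. Divide $B$ into finitely many
cells of diameter less than $\eps$, which we call \emph{roots}. Call a rational
subspace $V$ \emph{proper} if $1\le\dim V\le n$, and say that a proper $V$ is
\emph{small} on a cell $C$ if $d_V\le1$ throughout $C$. It is then small on every
subcell of $C$.

Let $C$ be a root. By (A2), $\bb\mapsto\sup_C|\bb\cdot\bF_\nu|_\nu$ is a norm on
$\Q_\nu^{n+1}$. It is therefore bounded below on the bases $\cB_\nu$, which
consist of unit vectors if $\nu=\infty$ and of primitive integer vectors
otherwise. As $C$ is a product set, \eqref{eq:covol} gives
\[
\sup\nolimits_Cd_V\gg_CQ^{-n}\rho^{-l}=Q
\]
for all proper $V$. We take $Q$ so large that no subspace is small on a root.

To each root attach the empty chain of subspaces. Proceeding downwards, attach to
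each smaller cell $C$ a chain $\cF(C)\supset\cF(\widehat C)$ which is maximal
among chains, under inclusion, of subspaces small on $C$. Call a pair $(C,V)$
\emph{new} if $V\in\cF(C)\setminus\cF(\widehat C)$. For such a pair, $V$ is not
small on $\widehat C$, by the maximality of $\cF(\widehat C)$. So Lemma
\ref{lem:good}, applied on $\widehat C$, gives
\[
\mu\{\bx\in C:d_V(\bx)<\eps\}\le\eta'\mu(\widehat C)\le\kappa\eta'\mu(C).
\]
Remove these sets from $B$, for all new pairs. A chain has at most $n$ members,
so a given point lies in $C$ for at most $n$ new pairs $(C,V)$. The measure
removed is thus at most $n\kappa\eta'\mu(B)=\eta$.

Let $\bx$ be a remaining point. As $C$ shrinks to $\bx$, the chain $\cF(C)$
stabilizes at some $\cF$, and
\[
\eps\le d_V(\bx)\le1\qquad(V\in\cF).
\]
Suppose that $V\notin\cF$ is proper and comparable with every member of $\cF$. By
maximality, $V$ is not small on any sufficiently small cell containing $\bx$. So
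$d_V(\bx)\ge1$ by continuity. Hence $d_V(\bx)\ge\eps$ for every nonzero rational
subspace $V$ comparable with all members of $\cF$.

Given $\ba\in\Gamma_\bx\setminus\{0\}$, let $V$ be the largest member of $\cF$
that does not contain $\ba$, or $\{0\}$ if there is none. Then $V'=V+\R\ba$ is
comparable with all members of $\cF$. Since $\Gamma_\bx\cap V'$ contains
$(\Gamma_\bx\cap V)+\Z\ba$, we obtain
\[
\eps\le d_{V'}(\bx)\le d_V(\bx)N_\bx(\ba)\le N_\bx(\ba).\qedhere
\]
\end{proof}

Next we find common zeros of the functions $G_{\ba,\nu}$ near most points of $B$.

\begin{theorem}\label{thm:zeros}
For every $\eta>0$ there is $A\ge1$ with the following property. For every large
$Q$ and all $\bx\in B$ outside a set of measure at most $\eta$, there are
$\ba\in\Z^{n+1}$ and $\bx'\in B$ such that
\[
Q\le|a_1|\le\|\ba\|\le AQ,\qquad \bx-\bx'\in L(A\rho),\qquad
G_{\ba,\nu}(x'_\nu)=0\quad(\nu\in S).
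\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:nondiv} with $\eta/2$, and let $\bx$ satisfy
\eqref{eq:short}. Constants in this proof may depend on $\eps$, but not on $\bx$
or $Q$. With respect to $N_\bx$, the lattice $\Gamma_\bx$ has covolume $O(1)$ and
first minimum at least $\eps$. By Minkowski's second theorem, the product of its
successive minima is $O(1)$, and so each of them is $O(1)$. Hence
\begin{equation}\label{eq:dense}
\text{every point of $\R^{n+1}$ is within $N_\bx$-distance $O(1)$ of }\Gamma_\bx.
\end{equation}

\smallskip
\noindent\emph{Choice of a coset.} For $p\in S_f$, consider the following open
conditions on $\ba\in\Z_p^{n+1}$:
\begin{equation}\label{eq:finite}
|G_{\ba,p}(x_p)|_p\le\rho,\qquad|\partial_1G_{\ba,p}(x_p)|_p\ge c_0 .
\end{equation}
The two vectors
\[
\big(-\Theta_p(x_p)-e\,f_p^{(1)}(x_p),\ e,\ 0,\dots,0\big),\qquad e\in\{0,1\},
\]
lie in $\Z_p^{n+1}$ by (A3), and both give $G_{\ba,p}(x_p)=0$. Their values of
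$\partial_1G_{\ba,p}(x_p)$ differ by $\partial_1f_p^{(1)}(x_p)$, so one of them
satisfies \eqref{eq:finite}, by \eqref{eq:c0}. By the Chinese remainder theorem,
some $\ba'\in\Z^{n+1}$ satisfies \eqref{eq:finite} for all $p\in S_f$.

Fix a positive integer $D$ such that $\|D\,\partial_1\bF_p\|_p<c_0$ on $B$ for
all $p\in S_f$. By the ultrametric inequality, every $\ba\in\ba'+D\Gamma_\bx$
satisfies \eqref{eq:finite} for all $p\in S_f$.

\smallskip
\noindent\emph{Choice of a vector in the coset.} Let $T\ge1$ and
$\bz=(z_0,TQ,0,\dots,0)\in\R^{n+1}$. Here $z_0=0$ if $\infty\notin S$, and
otherwise $z_0$ is determined by $G_{\bz,\infty}(x_\infty)=0$. By
\eqref{eq:dense}, there is $\ba\in\ba'+D\Gamma_\bx$ with $N_\bx(\ba-\bz)\ll1$.
Thus $\ba=\bz+O(Q)$ and, if $\infty\in S$,
\begin{align*}
G_{\ba,\infty}(x_\infty)&=(\ba-\bz)\cdot\bF_\infty(x_\infty)=O(\rho Q),\\
\partial_1G_{\ba,\infty}(x_\infty)&=TQ\,\partial_1f_\infty^{(1)}(x_\infty)+O(Q).
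\end{align*}
These implied constants do not depend on $T$. Fixing a large enough $T$, we get
$Q\le|a_1|\le\|\ba\|\ll Q$ and, if $\infty\in S$,
$|\partial_1G_{\ba,\infty}(x_\infty)|\ge Q$.

\smallskip
\noindent\emph{The zero.} For $\nu\in S$ put
$g(\xi)=G_{\ba,\nu}(x_\nu+(\xi,0,\dots,0))$, divided by $Q$ if $\nu=\infty$. At
every place we now have $|g(0)|_\nu\ll\rho$ and $|g'(0)|_\nu\gg1$. Also $g$ is
obtained from the fixed analytic maps $\bF_\nu$ and $\Theta_\nu$ by a linear
combination with coefficients bounded in $\Q_\nu$. So, on a fixed neighbourhood
of $0$,
\[
|g(\xi)-g(\xi')-g'(0)(\xi-\xi')|_\nu
\ll|\xi-\xi'|_\nu\max(|\xi|_\nu,|\xi'|_\nu).
\]
For large $Q$, the map $\xi\mapsto\xi-g(\xi)/g'(0)$ is therefore
$\frac12$-Lipschitz on the ball $|\xi|_\nu\le2|g(0)/g'(0)|_\nu$, and sends this
ball into itself. Its fixed point $\xi_\nu$ is a zero of $g$ with
$|\xi_\nu|_\nu\ll\rho$. Put $x'_\nu=x_\nu+(\xi_\nu,0,\dots,0)$.

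Finally, $\bx'\in B$ unless $\bx$ is within $O(\rho)$ of the complement of $B$.
For large $Q$, such points $\bx$ form a set of measure at most $\eta/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $Q_t=2^{lt/(n+1)}$. Let $R_t$ be the compact set of those
$\bx'\in\overline B$ for which some $\ba\in\Z^{n+1}$ satisfies
\[
t\le|a_1|\le\|\ba\|\le Q_t,\qquad G_{\ba,\nu}(x'_\nu)=0\quad(\nu\in S).
\]
Apply Theorem \ref{thm:zeros} with $Q=Q_t/A$. Then $Q\ge t$ for large $t$, and
$\rho=A^{(n+1)/l}2^{-t}$. This gives condition (i) of Lemma \ref{lem:gaps}.

There is a constant $\lambda>0$ such that, for all $\ba\in\Z^{n+1}$ with
$a_1\neq0$, the functions $G_{\ba,p}$ are $\lambda$-Lipschitz on $\overline B$,
and $G_{\ba,\infty}$ is $\lambda h(\ba)$-Lipschitz there if $\infty\in S$. Put
\[
r_t=\lambda^{-1}\psi(\lfloor Q_t\rfloor)^{1/l}.
\]
Since $\psi$ is non-increasing, every $\bx\in\overline B$ with
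$\dist(\bx,R_t)<r_t$ satisfies \eqref{eq:system} for some $\ba$ with
$|a_1|\ge t$. Hence $\Lambda\subset\cW$. Monotonicity also gives
\[
\sum_{Q_t\le q<Q_{t+1}}q^n\psi(q)^{\sigma/l}
\le Q_{t+1}^{n+1}\,\psi(\lfloor Q_t\rfloor)^{\sigma/l}\ll2^{lt}r_t^\sigma ,
\]
so the divergence of the series in \eqref{eq:main} implies condition (ii). By
Lemma \ref{lem:gaps}, $\cW$ contains almost all of $B$ if $s=m$, and
$\cH^s(\cW)=\infty$ if $s<m$. This is what we had to show. \qed

\begin{thebibliography}{99}

\bibitem{BaBeVe} D. Badziahin, V. Beresnevich and S. Velani, \emph{Inhomogeneous
theory of dual Diophantine approximation on manifolds}, Adv. Math. 232 (2013),
1--35.

\bibitem{Ber} V. Beresnevich, \emph{On approximation of real numbers by real
algebraic numbers}, Acta Arith. 90 (1999), 97--112.

\bibitem{BBKM} V. Beresnevich, V. Bernik, D. Kleinbock and G. A. Margulis,
\emph{Metric Diophantine approximation: the Khintchine--Groshev theorem for
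non-degenerate manifolds}, Mosc. Math. J. 2 (2002), 203--225.

\bibitem{BDY} V. Beresnevich, S. Datta and L. Yang, \emph{Weighted Diophantine
approximation on manifolds}, arXiv:2602.11045.

\bibitem{BDV} V. Beresnevich, D. Dickinson and S. Velani, \emph{Measure theoretic
laws for lim sup sets}, Mem. Amer. Math. Soc. 179 (2006), no. 846.

\bibitem{BV} V. Beresnevich and S. Velani, \emph{A mass transference principle
and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. 164
(2006), 971--992.

\bibitem{BT} A. S. Besicovitch and S. J. Taylor, \emph{On the complementary
intervals of a linear closed set of zero Lebesgue measure}, J. London Math. Soc.
29 (1954), 449--459.

\bibitem{BC} M. Boshernitzan and J. Chaika, \emph{Borel--Cantelli sequences},
arXiv:0910.5412.

\bibitem{DG} S. Datta and A. Ghosh, \emph{$S$-arithmetic inhomogeneous
Diophantine approximation on manifolds}, arXiv:1801.08848.

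\bibitem{Du} A. Durand, \emph{Describability via ubiquity and eutaxy in
Diophantine approximation}, arXiv:1504.04984.

\bibitem{EB} S. Eriksson-Bique, \emph{A new Hausdorff content bound for limsup
sets}, arXiv:2201.13412.

\bibitem{He} Y. He, \emph{A unified approach to mass transference principle and
large intersection property}, arXiv:2402.00513.

\bibitem{HS} M. Hussain and D. Simmons, \emph{A general principle for Hausdorff
measure}, arXiv:1808.02135.

\bibitem{KM} D. Kleinbock and G. A. Margulis, \emph{Flows on homogeneous spaces
and Diophantine approximation on manifolds}, Ann. of Math. 148 (1998), 339--360.

\bibitem{KT} D. Kleinbock and G. Tomanov, \emph{Flows on $S$-arithmetic
homogeneous spaces and applications to metric Diophantine approximation},
Comment. Math. Helv. 82 (2007), 519--581.

\bibitem{MoS1} A. Mohammadi and A. Salehi Golsefidy, \emph{$S$-arithmetic
Khintchine-type theorem}, Geom. Funct. Anal. 19 (2009), 1147--1170.

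\bibitem{MoS2} A. Mohammadi and A. Salehi Golsefidy, \emph{Simultaneous
Diophantine approximation in non-degenerate $p$-adic manifolds}, Israel J. Math.
188 (2012), 231--258.

\end{thebibliography}
\end{document}
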